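\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{THEOREM}
\newtheorem{definition}{DEFINITION}
\newtheorem{lemma}{LEMMA}
\newcommand{\pf}{\noindent\textit{Proof.}\quad}

\begin{document}

\begin{center}
\textbf{\large Gaps in the Sizes of Circuit-Cocircuit Intersections}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

It is proved that for every $\kappa$ there is a $c>0$ such that, for all large even $k$, some $\kappa$-connected binary matroid has a circuit and a cocircuit meeting in $k$ elements, while every other such pair meets in at most $(1-c)k$ elements. This disproves the conjecture of Oxley that an intersection of size $k$ forces one of size $k-2$. A smaller intersection of size at least $k/2$ always exists, so the gap obtained has the largest possible order.

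\section*{\centering\small 1. INTRODUCTION}

In 1977, Sanders and Sanders [7] showed that a one-to-one map of the edges of a 3-connected graph onto the edges of a graph comes from an isomorphism as soon as it carries circuits to circuits. Their argument turns on how many edges a circuit can share with a bond. The edges sent to the star of a vertex form a bond which no circuit meets in more than two edges. For a bond of independent edges, they find either a circuit meeting it in at least four edges or a small forbidden configuration. They ended by proposing that the subject be carried over to matroids.

For a matroid $M$ the corresponding question is which numbers occur as $|C\cap D|$, with $C$ a circuit and $D$ a cocircuit. We call the set $\sigma(M)$ of these numbers the \textit{spectrum} of $M$. In 1976, Seymour [8] proved that $3\in\sigma(M)$ exactly when $M$ is not binary. In 1984, Oxley [4] proved that if $\sigma(M)$ contains a number greater than four then it contains four. In 1992, he conjectured [5] that for every matroid $M$ and every $k\geq4$,
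\[
k\in\sigma(M)\quad\text{implies}\quad k-2\in\sigma(M).
\]
This is known as the circuit-cocircuit intersection conjecture. Kingan and Lemos [2] proved a stronger form of it for regular matroids, and showed that the stronger form does not extend to binary matroids. Shin [10] verified the conjecture for $k\leq7$.

Here we show that the conjecture is false, and that it stays false if the step 2 is replaced by any allowance of size $o(k)$, even for binary matroids of arbitrarily high connectivity. The distance from $k$ to the next smaller member of a spectrum can be a fixed positive fraction of $k$, and it is never more than $k/2$. Matroids are finite, terminology follows [5], and connectivity is that of Tutte [11].

The conjecture as literally stated is refuted by the following example. The extended binary Golay code is self-dual, has length 24 and dimension 12, and has nonzero weights 8, 12, 16 and 24 (see [3]). Let $M$ be the binary matroid whose circuits are the minimal nonempty supports of its words. The cocircuits of $M$ are the same sets. Since $M$ has rank 12, each of them has 8 or 12 elements. Every word of weight 12 is minimal, since otherwise it would split into two disjoint words of weight at least 8. Thus $12\in\sigma(M)$. If $C\neq D$, their symmetric difference has at least 8 elements, so $|C\cap D|\leq(12+12-8)/2=8$. Hence $10\notin\sigma(M)$. This example is simple enough that it may have been noticed before, though we know of no reference. It gives a gap of only four and depends on the divisibility of the weights.

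Our construction has a different source. For a random binary code of rate one half, a given small set is, on average, the symmetric difference of only boundedly many pairs consisting of a word and a dual word. We plant linearly many short circuits in the code. A long circuit contains none of them, and this reduces the number of pairs that matter by an exponential factor. The first moment method for random codes is standard, and was applied to minimal words by Ashikhmin and Barg [1]. The use of matroids on $2k-2$ elements in which one $k$-set is both a circuit and a cocircuit goes back to Oxley [4].

\section*{\centering\small 2. THEOREMS AND PROOFS}

The main result is Theorem 6, which is assembled from Theorems 2 through 5. We begin with the elementary bound which shows that its order cannot be improved.

\begin{lemma}
If $M'$ is a minor of $M$, then $\sigma(M')\subseteq\sigma(M)$.
\end{lemma}

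\pf Write $M'=M/A\backslash B$, and let $C'$ be a circuit and $D'$ a cocircuit of $M'$. Then $M$ has a circuit $C$ with $C'\subseteq C\subseteq C'\cup A$ and a cocircuit $D$ with $D'\subseteq D\subseteq D'\cup B$. These satisfy $C\cap D=C'\cap D'$.

\begin{theorem}
If $k\in\sigma(M)$ and $k\geq3$, then $\sigma(M)$ contains a number $j$ with $k/2\leq j<k$.
\end{theorem}

\pf Let $X=C\cap D$ have $k$ elements, where $C$ is a circuit and $D$ a cocircuit. In $M'=M/(C-D)\backslash(D-C)$ the set $X$ is both a circuit and a cocircuit. Its complement $Y$ is a hyperplane, so $M'/Y$ has rank one and does not have $X$ as a circuit. Choose $S\subseteq Y$ maximal such that $X$ is a circuit of $M''=M'/S$, and choose $y\in Y-S$. Then $X$ is still a cocircuit of $M''$. By maximality, $y$ is not a loop of $M''$ and lies in the closure of $X$.

The restriction of $M''$ to $X\cup\{y\}$ therefore has corank two and has no loops or coloops. Its circuits are the complements of the parallel classes of its dual. One class is $\{y\}$, and since $y$ is not a coloop of the dual, $X$ is the union of at least two classes. Let $X_1$ be a smallest of these. The circuit $(X-X_1)\cup\{y\}$ meets the cocircuit $X$ in $k-|X_1|$ elements, and Lemma 1 gives the result.

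\medskip

From now on sets are treated as vectors over $GF(2)$. Thus $A+B$ is the symmetric difference and $A\cdot B$ is $|A\cap B|$ modulo 2. A subspace $Z$ of $2^E$ determines a binary matroid on $E$ of corank $\dim Z$. Its circuits are the minimal nonempty members of $Z$, and its cocircuits are the minimal nonempty members of $Z^\perp$.

\begin{definition}
Let $k\geq4$ be even, and put $N=k-2$ and $n=2k-2$. Let $E$ be the disjoint union of a set $X$ of size $k$ and a set $Y$ of size $N$. Let $U$ be the space of even subsets of $X$ modulo $\{\emptyset,X\}$, and write $\bar u$ for the class of $u$. Let $W=2^Y$. Both $U$ and $W$ have dimension $N$. For a linear isomorphism $\varphi:U\to W$, we denote by $M(\varphi)$ the binary matroid on $E$ determined by
\[
Z=\{\,u\cup\varphi(\bar u):u\subseteq X,\ |u|\text{ even}\,\}.
\]
\end{definition}

\begin{theorem}
The only subsets of $X$ in $Z$ are $\emptyset$ and $X$, and the same is true of $Z^\perp$. Hence $X$ is both a circuit and a cocircuit of $M(\varphi)$. No circuit or cocircuit of $M(\varphi)$ has more than $k$ elements.
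\end{theorem}

\pf Since $\varphi$ is one-to-one, $\varphi(\bar u)$ is empty exactly when $u$ is $\emptyset$ or $X$. A subset of $X$ lies in $Z^\perp$ exactly when it is orthogonal to every even subset of $X$, that is, when it is $\emptyset$ or $X$. Finally $\dim Z=k-1$ and $|E|=2k-2$, so the rank and the corank both equal $k-1$.

\medskip

Since $k$ is even, $\bar u\cdot\bar v=u\cdot v$ is a well defined bilinear form on $U$. For $v\subseteq X$ and $w\subseteq Y$, the set $v\cup w$ lies in $Z^\perp$ if and only if $|v|$ is even and
\begin{equation}
w\cdot\varphi(e)=\bar v\cdot e\qquad\text{for all }e\in U.
\end{equation}

\begin{definition}
Fix an even integer $a\geq2$ and put $b=2a+2$. For large even $k$ put $m=\lfloor n/(100b)\rfloor$. Take pairwise disjoint sets $P_1,\ldots,P_m\subseteq X$ of size $a$ and pairwise disjoint sets $R_1,\ldots,R_m\subseteq Y$ of size $a+2$. The sets $Q_i=P_i\cup R_i$, each of size $b$, are called blocks. Choose $\varphi$ uniformly at random among the isomorphisms with $\varphi(\bar P_i)=R_i$ for all $i$. Let $L$ be the space spanned by $X,Q_1,\ldots,Q_m$.
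\end{definition}

Such isomorphisms exist. Indeed, the $P_i$ do not cover $X$, so the $\bar P_i$ are linearly independent, as are the $R_i$. We always have $L\subseteq Z$ and $\dim L=m+1$. A member of $L$ is either a union of blocks or the sum of $X$ and $j$ distinct blocks. In the second case it has $k+2j$ elements, because each block has two more elements in $Y$ than in $X$.

Below, $a$ is fixed, and \textit{almost surely} means with probability tending to 1 as $k\to\infty$ through even values. We write $H$ for the binary entropy function. We shall use the standard fact that, for $0<\gamma\leq1/2$, an $n$-set has at most $2^{H(\gamma)n}$ subsets of size at most $\gamma n$.

\begin{lemma}
Let $V$ be a fixed subspace of $2^E$ of dimension $d$, and let $C$ and $D$ be fixed subsets of $E$.
\begin{enumerate}
\item[(i)] If $V\cap L=\{\emptyset\}$, then $\Pr(V\subseteq Z)\leq4\cdot2^{-dN}$.
\item[(ii)] If $X\notin V$, then $\Pr(V\subseteq Z^\perp)\leq4\cdot2^{-d(N-m)}$.
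\item[(iii)] If $C\notin L$ and $D\notin\{\emptyset,X\}$, then $\Pr(C\in Z\text{ and }D\in Z^\perp)\leq8\cdot2^{m-2N}$.
\end{enumerate}
\end{lemma}

\pf Let $\psi$ be uniform among all linear maps $U\to W$ with $\psi(\bar P_i)=R_i$ for all $i$. If $e_1,\ldots,e_N$ is any basis of $U$ with $e_i=\bar P_i$ for $i\leq m$, then $\psi(e_{m+1}),\ldots,\psi(e_N)$ are independent random variables, each uniform on $W$. So $\psi$ is an isomorphism with probability
\[
\prod_{j=m}^{N-1}(1-2^{j-N})>\prod_{i\geq1}(1-2^{-i})>\frac14,
\]
and given that it is one, it is distributed as $\varphi$. A system of equations therefore holds for $\varphi$ with at most four times the probability with which it holds for $\psi$. In each part we may assume that the event occurs for at least one choice of $\varphi$.

(i) Let $u_j\cup y_j$, $1\leq j\leq d$, be a basis of $V$, with $u_j\subseteq X$ and $y_j\subseteq Y$. For any $\varphi$, the map $u\cup y\mapsto\bar u$ from $Z$ to $U$ has kernel $\{\emptyset,X\}$, and the preimage of the span of the $\bar P_i$ is $L$. By our assumption, then, the $u_j$ are even and $\bar P_1,\ldots,\bar P_m,\bar u_1,\ldots,\bar u_d$ are linearly independent. The event requires $\varphi(\bar u_j)=y_j$ for all $j$. For $\psi$ these equations have probability $2^{-dN}$.

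(ii) Let $v_j\cup w_j$, $1\leq j\leq d$, be a basis of $V$, with $v_j\subseteq X$ and $w_j\subseteq Y$. By our assumption and Theorem 2, the $v_j$ are even and no nonempty member of $V$ lies inside $X$. Hence $w_1,\ldots,w_d$ are linearly independent. By (1) the event requires $w_j\cdot\varphi(e_i)=\bar v_j\cdot e_i$ for all $j$ and all $i>m$. For $\psi$ these equations have probability $2^{-d(N-m)}$.

(iii) Write $C=u\cup y$ and $D=v\cup w$ in the same way. As in (i) we may take $e_{m+1}=\bar u$, and as in (ii) we have $w\neq\emptyset$. The event requires $\varphi(e_{m+1})=y$, and $w\cdot\varphi(e_i)=\bar v\cdot e_i$ for all $i>m+1$. For $\psi$ these equations have probability $2^{-N}\cdot2^{-(N-m-1)}$.

\begin{theorem}
Almost surely, every member of $Z$ with at most $n/20$ elements is a union of blocks, and every nonempty member of $Z^\perp$ has more than $n/20$ elements.
\end{theorem}

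\pf There are at most $2^{H(1/20)n}\leq2^{0.29n}$ sets of size at most $n/20$. None of them is $X$, and those in $L$ are unions of blocks. By parts (i) and (ii) of Lemma 2 with $d=1$, the probability of failure is at most $8\cdot2^{0.29n-(N-m)}$. This tends to zero, since $N=n/2-1$ and $m\leq n/600$.

\begin{theorem}
There is a $c>0$, depending only on $a$, for which the following holds almost surely. If $C$ is a circuit and $D$ a cocircuit of $M(\varphi)$ with $|C\cap D|>(1-c)k$, then $C=D=X$.
\end{theorem}

\pf Put $\theta=-\log_2(1-2^{1-b})>0$. Choose $\gamma$ with
\[
0<\gamma\leq\frac1{300b}\qquad\text{and}\qquad H(\gamma)<\frac{\theta}{200b},
\]
and put $c=\gamma/2$. Call a pair $(C,D)$ of subsets of $E$ a \textit{candidate} if
\begin{enumerate}
\item[(a)] $C\notin L$ and $D\notin\{\emptyset,X\}$,
\item[(b)] $|C+D|\leq\gamma n$,
\item[(c)] $D$ meets every block in an even number of elements, and
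\item[(d)] $C$ contains no block.
\end{enumerate}
This notion does not depend on $\varphi$.

We count the candidates. There are at most $2^{H(\gamma)n}$ choices for $F=C+D$. Once $F$ is fixed, $D$ determines $C$. By (c) there are at most $2^{b-1}$ choices for $D\cap Q_i$. If $Q_i$ is disjoint from $F$, then $D\cap Q_i=C\cap Q_i$, and by (d) this is not $Q_i$. Since $b$ is even, $Q_i$ was one of the $2^{b-1}$ choices, so only $2^{b-1}-1$ remain. For large $k$, at least $m-\gamma n\geq n/(200b)$ blocks are disjoint from $F$. Outside the blocks there are $2^{n-mb}$ choices for $D$. The number of candidates is thus at most
\[
2^{H(\gamma)n}\cdot2^{n-m}\cdot2^{-\theta n/(200b)}.
\]
Now $n=2N+2$. By Lemma 2(iii), the expected number of candidates with $C\in Z$ and $D\in Z^\perp$ is at most
\[
32\cdot2^{\left(H(\gamma)-\theta/(200b)\right)n},
\]
which tends to zero. So almost surely there is no such candidate and the conclusion of Theorem 3 holds. Assume both, and let $k$ be so large that $(1-c)k>b$.

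Let $C$ be a circuit and $D$ a cocircuit with $|C\cap D|>(1-c)k$. By Theorem 2,
\[
|C+D|=|C|+|D|-2|C\cap D|<2ck\leq\gamma n,
\]
so (b) holds. The blocks lie in $Z$ and $D\in Z^\perp$, so (c) holds. The set $C$ is a minimal nonempty member of $Z$ and has more than $b$ elements, so (d) holds. Therefore (a) must fail, and we have two cases.

\medskip
\noindent\textit{Case 1.}\quad $C\in L$. By (d), $C$ is not a union of blocks. So it is the sum of $X$ and $j$ blocks and has $k+2j$ elements. Theorem 2 forces $j=0$ and $C=X$. Then $X+D$ is a member of $Z^\perp$ with at most $\gamma n\leq n/20$ elements. By Theorem 3 it is empty, and $D=X$.

\medskip
\noindent\textit{Case 2.}\quad $D=X$. Then $C+X$ is a member of $Z$ with at most $n/20$ elements. By Theorem 3 it is a union of blocks. Thus $C\in L$ and Case 1 applies.

\begin{theorem}
Almost surely, $M(\varphi)$ is $b$-connected.
\end{theorem}

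\pf Let $r$ and $r^*$ be the rank functions of $M(\varphi)$ and its dual, and put $\lambda(A)=r(A)+r(E-A)-r(E)$. We must show that for no $j<b$ is there a set $A$ with $|A|\geq j$, $|E-A|\geq j$ and $\lambda(A)<j$. Since $\lambda(A)=\lambda(E-A)$, it is enough to show that
\begin{equation}
\lambda(A)\geq\min(|A|,\,b-1)\qquad\text{whenever }|A|\leq n/2.
\end{equation}
Let $z(A)$ and $z^*(A)$ be the dimensions of $Z\cap2^A$ and $Z^\perp\cap2^A$. Then
\[
\lambda(A)=r(A)+r^*(A)-|A|=|A|-z(A)-z^*(A).
\]

Suppose first that $|A|\leq n/20$. When the conclusion of Theorem 3 holds, $z^*(A)=0$ and $z(A)$ is the number of blocks contained in $A$. Hence $\lambda(A)\geq|A|-\lfloor|A|/b\rfloor$, which gives (2).

Suppose next that $n/20<|A|\leq n/2=N+1$. If $z(A)>3m$, then $Z\cap2^A$ has a subspace of dimension $2m$ meeting $L$ only in $\emptyset$. If $z^*(A)>2m$, then $Z^\perp\cap2^A$ has a subspace of dimension $2m$ not containing $X$. A binary space of dimension $s$ has fewer than $4\cdot2^{d(s-d)}$ subspaces of dimension $d$. By parts (i) and (ii) of Lemma 2, the probability that one of these two things happens for some such $A$ is at most
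\[
2\cdot2^n\cdot4\cdot2^{2m(N+1-2m)}\cdot4\cdot2^{-2m(N-m)}=32\cdot2^{\,n-2m(m-1)}.
\]
This tends to zero because $m$ grows linearly with $n$. So almost surely every such $A$ has $\lambda(A)\geq n/20-5m\geq n/24$, and (2) follows for large $k$.

\begin{theorem}
For every $\kappa$ there are $c>0$ and $k_0$ with the following property. For every even $k\geq k_0$ there is a $\kappa$-connected binary matroid $M$ on $2k-2$ elements in which one set $X$ of size $k$ is both a circuit and a cocircuit, and
\[
|C\cap D|\leq(1-c)k
\]
for every circuit $C$ and cocircuit $D$ with $(C,D)\neq(X,X)$. In particular $k\in\sigma(M)$, and $\sigma(M)$ contains no number strictly between $(1-c)k$ and $k$.
\end{theorem}

\pf Choose an even $a\geq2$ with $b=2a+2\geq\kappa$, and take $c$ from Theorem 4. For all large even $k$, the conclusions of Theorems 4 and 5 hold together with positive probability. Let $M=M(\varphi)$ for one such $\varphi$. By Theorem 2, $X$ is a circuit and a cocircuit of $M$, and the theorem follows.

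\section*{\centering\small 3. GENERALIZATIONS}

The spectrum of a binary matroid has only even members, but odd values of $k$ can be reached by leaving that class. One can also prescribe the top part of a binary spectrum at will.

\begin{theorem}
(i) Oxley's conjecture fails for $k=12$, for $k=13$, and for every sufficiently large $k$.

(ii) There is a $c>0$ such that, for every large $K$ and every nonempty set $A$ of even integers in the interval $((1-c)K,K]$, some binary matroid has $A$ as the part of its spectrum above $(1-c)K$.
\end{theorem}

\pf (i) Let $k$ be 12 or a large even number. By the Golay example and Theorem 6, there is a matroid $M$ in which a $k$-set $X$ is a circuit and a cocircuit, while $k-1,k-2\notin\sigma(M)$. This settles the even values.

Let $M'$ be the 2-sum of $M$ and $U_{2,4}$ at an element $x\in X$, and let $F$ be the set of the three new elements. The circuits of $M'$ are $F$, the circuits of $M$ avoiding $x$, and the sets obtained from a circuit through $x$ on replacing $x$ by any two elements of $F$. The cocircuits have the same description. Thus $k+1\in\sigma(M')$, and every member of $\sigma(M')$ greater than 3 has the form $j$ or $j+1$ with $j\in\sigma(M)$. So $k-1\notin\sigma(M')$, and the conjecture fails for $k+1$.

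(ii) The positive members of the spectrum of a direct sum are those of its summands. Take the direct sum of the matroids given by Theorem 6, with $\kappa=2$, for the values $k\in A$.

\medskip

We return to the maps with which we began. Following [7], call a bijection from the elements of a matroid to the edges of a simple graph without isolated vertices a \textit{circuit injection} if it carries circuits to circuits. Maps in the other direction, from graphs onto matroids, were studied by Sanders [6]. For maps onto graphs only the smallest intersections matter, and the connectivity needed can be read off from a theorem of Seymour [9]. It states that if three elements of a 3-connected, internally 4-connected binary matroid lie in no common circuit, then they form a cocircuit or the matroid is graphic.

\begin{theorem}
A circuit injection from a 4-connected matroid $M$ with at least six elements onto a graph $G'$ is a matroid isomorphism. This is false for 3-connected matroids.
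\end{theorem}

\pf Identify the elements of $M$ with the edges of $G'$. If $M$ had a $U_{2,4}$ minor, it would have a restriction of corank two without coloops, on a set $S$ say, with at least four series classes $S_1,S_2,S_3,\ldots$. Each $S-S_i$ would be a circuit of $G'$. Then $(S-S_1)+(S-S_2)=S_1\cup S_2$ would be a nonempty even subgraph properly contained in the circuit $S-S_3$, which is impossible. So $M$ is binary.

The star of a vertex of $G'$ meets each circuit of $M$ in zero or two elements. It is therefore a disjoint union of cocircuits of $M$, and each cocircuit has at least four elements. Any three edges of this star lie in no circuit of $M$ and do not form a cocircuit. By Seymour's theorem $M$ is graphic, and so it is the matroid of a simple 3-connected graph. The theorem of [7] now applies.

For the second statement, embed $K_6$ in the projective plane, where its dual is the Petersen graph. A bond of $K_6$ has 5, 8 or 9 edges and corresponds to a sum of face boundaries, hence to an even subgraph of the Petersen graph. In a cubic graph of girth five, a nonempty even subgraph with fewer than ten edges is a circuit. This gives a circuit injection from the 3-connected matroid $M^*(K_6)$, of rank 10, onto a graph of rank 9.

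\medskip

Several questions are left open. Theorems 1 and 6 place the largest gap below a large even $k$ between $ck$ and $k/2$, but our $c$ is very small and we do not know the best constant. We do not know whether the conjecture fails for some $k$ from 8 to 11, or for matroids representable over a field of characteristic other than two. Finally, the results above leave room for a weaker form of the conjecture, namely that for some $\varepsilon>0$ an intersection of size $k$ forces intersections of all positive even sizes up to $\varepsilon k$.

\section*{\centering\small REFERENCES}

\begin{enumerate}
\item A. ASHIKHMIN AND A. BARG, Minimal vectors in linear codes, \textit{IEEE Trans. Inform. Theory} \textbf{44} (1998), 2010--2017.
\item S. R. KINGAN AND M. LEMOS, On the circuit-cocircuit intersection conjecture, \textit{Graphs Combin.} \textbf{22} (2006), 471--480.
\item F. J. MACWILLIAMS AND N. J. A. SLOANE, ``The Theory of Error-Correcting Codes,'' North-Holland, Amsterdam, 1977.
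\item J. G. OXLEY, On the intersections of circuits and cocircuits in matroids, \textit{Combinatorica} \textbf{4} (1984), 187--195.
\item J. G. OXLEY, ``Matroid Theory,'' Oxford University Press, New York, 1992; second edition, 2011.
\item J. H. SANDERS, Circuit preserving edge maps II, \textit{J. Combin. Theory Ser. B} \textbf{42} (1987), 146--155; arXiv:1712.02891.
\item J. H. SANDERS AND D. SANDERS, Circuit preserving edge maps, \textit{J. Combin. Theory Ser. B} \textbf{22} (1977), 91--96; arXiv:1711.09341.
\item P. D. SEYMOUR, The forbidden minors of binary clutters, \textit{J. London Math. Soc. (2)} \textbf{12} (1976), 356--360.
\item P. D. SEYMOUR, Triples in matroid circuits, \textit{European J. Combin.} \textbf{7} (1986), 177--185.
\item J. SHIN, arXiv preprint on the circuit-cocircuit intersection conjecture for intersections of size at most seven.
\item W. T. TUTTE, Connectivity in matroids, \textit{Canad. J. Math.} \textbf{18} (1966), 1301--1324.
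\end{enumerate}

\end{document}
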